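\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\llog}{\langle\log D\rangle}
\newcommand{\mlog}{\langle-\log D\rangle}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Unobstructedness for log-symplectic manifolds]{A short proof of unobstructedness for log-symplectic manifolds in general position}
\author{Claude}
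\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with a holomorphic Poisson structure $\Pi$ whose degeneracy divisor $D$ is reduced with normal crossings. A theorem of Ran states that if $\Pi$ is in 2-very general position, then the deformations of $(X,\Pi)$ are unobstructed, have tangent space $F^1H^2(X\setminus D,\C)$, and are locally trivial on $D$. We give a short elementary proof, under a weaker hypothesis. It rests on one identity for the Pfaffian of $\Pi$ and on the Hodge decomposition of $X$.
\end{abstract}
\maketitle

A holomorphic Poisson manifold $(X,\Pi)$ of dimension $2n$ is called \emph{log-symplectic} if the Pfaffian $\Pi^n\in H^0(X,-K_X)$ cuts out a reduced divisor $D$ with local normal crossings. The components of $D$ need not be smooth. When $X$ is compact K\"ahler and $D$ is empty, the deformations of $(X,\Pi)$ are unobstructed, by Bogomolov \cite{Bo}. When $D$ is singular, a deformation may smooth some of its crossings, and obstructions can appear.

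Ran's theorem \cite[Theorem 8]{R2} says that neither happens if $\Pi$ is sufficiently general along $D$, and it identifies the tangent space to the deformation space. The hypothesis first proposed, 2-general position, is too weak, as Matviichuk, Pym and Schedler found (see Example \ref{example}). The erratum to \cite{R2} replaces it by \emph{2-very general position}. Our purpose is to prove the corrected theorem in full by a short direct argument (Theorem \ref{main}). We assume only a weaker condition (G), which is tested at one point of each component of $\sing(D)$.

The proof has two steps. The first concerns first-order deformations. A Poisson bivector is always tangent to its own degeneracy divisor. Differentiating this fact gives an identity for the variation $g$ of the Pfaffian. The identity shows that $g$ vanishes on $\sing(D)$ when (G) holds, and then that the deformation is logarithmic. In the second step we describe deformations by closed $C^\infty$ log 2-forms $\Psi$ with $\Psi^{n+1}=0$. Such a form can always be extended to the next order, because on a compact K\"ahler manifold every $\bar\partial$-closed $(0,2)$-form is the $(0,2)$-part of a closed form.

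The earlier proofs study the Poisson complex as a whole. In \cite{R2} it is rewritten as a `log-plus' complex of meromorphic forms and filtered, and the cohomology of the graded pieces is computed. Ran's later paper \cite{R3} sharpens this with the help of principal parts complexes. Both take the unobstructedness of log deformations from \cite{R1}, where it is deduced from Deligne's degeneration theorem and differential graded Lie algebra methods. Matviichuk, Pym and Schedler \cite{MPS} obtain a much fuller description of the deformation space, using constructible complexes and $L_\infty$-algebras. We use none of these tools. Our inputs are Dolbeault's lemma, the Hodge decomposition of $X$ and, to name the tangent space, the fact that the log complex computes the cohomology of $X\setminus D$.

Several ideas below come from earlier work. The integrality condition in (G) is that of \cite{MPS} and \cite{R3}, and versions of the differential equation \eqref{ode} appear there, derived from the second graded piece of the filtration. Lemma \ref{tangent} is well known \cite{Po,GP}. The variation of the Pfaffian was used in \cite{R1} for P-normal structures, where it vanishes on $\sing(D)$ for reasons of rank. Encoding a holomorphic symplectic manifold by a closed form with $\Psi^{n+1}=0$ is classical; see \cite{SV} for this and for Moser's method, and \cite{Go} for $C^\infty$ log forms. Kaledin--Verbitsky \cite{KV} and Kurnosov--Verbitsky \cite{KuV} observed, in the case without poles, that the relevant Hodge-theoretic input is the surjectivity of $H^i(X,\C)\to H^i(X,\OO_X)$. Our contribution is to draw the whole first step from the single identity \eqref{key}, and to join it to the closed-form description so that no cohomology sheaf or obstruction class has to be computed.

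\section{Basics}

Throughout, $(X,\Pi)$ is a compact K\"ahler log-symplectic manifold of dimension $2n$, and $U=X\setminus D$.

\subsection{Log fields and the log-symplectic form}
Each point is the centre of an \emph{adapted} coordinate polydisc, on which $D$ has equation $f=x_1\cdots x_m$. There $T_X\mlog$ has the basis
\[v_i=x_i\partial_i\quad(i\le m),\qquad v_i=\partial_i\quad(i>m).\]
Let $(\eta_i)$ be the dual basis of $\Omega^1_X\llog$, and let $\nu$ be the generator of $\wedge^{2n}T_X$ defined by $\Pi^n=f\nu$. Sections of $\wedge^\bullet T_X\mlog$ are called \emph{log}. For a bivector $\sigma$ we write $\sigma^\sharp(dh)=\sigma(dh,\cdot)$. For a holomorphic vector field $\xi$ and bivector $\sigma$ we have
\begin{equation}\label{log}
\xi\text{ is log}\iff \xi(f)\in f\OO_X,\qquad
\sigma\text{ is log}\iff\sigma^\sharp(df)\in fT_X.
\end{equation}
Indeed $df=(f/x_i)dx_i$ along $x_i=0$. So the conditions on the right say that $x_i$ divides $\xi(x_i)$, respectively $\sigma(dx_i,dx_j)$, for all $i\le m$ and all $j$.

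\begin{lem}\label{tangent}
Let $P$ be a Poisson bivector on an adapted polydisc, possibly with coefficients in a local Artin algebra, and write $P^n=F\nu$. Then $P^\sharp(dF)$ is $F$ times a holomorphic vector field.
\end{lem}
\begin{proof}
The Hamiltonian field $H_j=P^\sharp(dx_j)$ preserves $P$, so
\[0=L_{H_j}(P^n)=H_j(F)\,\nu+F\,L_{H_j}\nu.\]
Hence $F$ divides $H_j(F)$, which is minus the $j$th component of $P^\sharp(dF)$.
\end{proof}

Taking $P=\Pi$, we see that $\Pi$ is log. It is nondegenerate as a log bivector, since $f\nu$ generates $\wedge^{2n}T_X\mlog$. Thus $\Pi^\sharp$ is the inverse of $\xi\mapsto\iota_\xi\Phi$ for a nondegenerate log form
\[\Phi=\Pi^{-1}=\sum_{i<j}b_{ij}\,\eta_i\wedge\eta_j,\qquad b_{ji}=-b_{ij}.\]
This form is closed because $\Pi$ is Poisson, that is, $v_ib_{jk}+v_jb_{ki}+v_kb_{ij}=0$. For $i,j\le m$ the first two terms vanish on $x_i=x_j=0$. So $b_{ij}$ is constant on that locus; its value is called the \emph{biresidue}.

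\subsection{Deformations}\label{def}
As in \cite{R2}, deformations are taken over local Artin $\C$-algebras $(R,\m)$. Fix a finite cover of $X$ by adapted polydiscs $V_\alpha$. A deformation of $(X,\Pi)$ over $R$ is given by Poisson bivectors $\Pi_\alpha\equiv\Pi \bmod\m$ on the charts $V_\alpha\times\Spec R$, together with gluing automorphisms $\phi_{\alpha\beta}\equiv1\bmod\m$ of $\OO_X\otimes R$ on the overlaps. These satisfy the cocycle condition, and $\phi_{\alpha\beta}$ carries $\Pi_\beta$ to $\Pi_\alpha$.

We write $\bar R=R/(\eps)$, where $\eps\in\m$ is nonzero and $\eps\m=0$. Every $R\ne\C$ has such a quotient. Deformations are \emph{unobstructed} if they always lift from $\bar R$ to $R$.

Suppose two deformations over $R$ are isomorphic over $\bar R$. We may choose charts of the second that agree modulo $\eps$ with given charts of the first. The second then has data
\begin{equation}\label{modify}
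\Pi_\alpha+\eps\sigma_\alpha,\qquad(1+\eps\xi_{\alpha\beta})\phi_{\alpha\beta},
\end{equation}
where $(\xi_{\alpha\beta},\sigma_\alpha)$ is a \emph{cocycle}: the $\xi_{\alpha\beta}$ form a \v Cech cocycle of holomorphic vector fields, and the $\sigma_\alpha$ are holomorphic bivectors with
\[[\Pi,\sigma_\alpha]=0,\qquad\sigma_\alpha-\sigma_\beta=L_{\xi_{\alpha\beta}}\Pi.\]
Changing the charts by $1+\eps\xi_\alpha$ adds the \emph{coboundary} $(\xi_\alpha-\xi_\beta,L_{\xi_\alpha}\Pi)$. In particular, the tangent space to the deformation space is the space of cocycles modulo coboundaries.

\subsection{General position}
In an adapted polydisc centred at $p$, the branches of $\sing(D)$ are the loci $x_i=x_j=0$ with $i<j\le m$. We number the coordinates so that the branch in question is $x_1=x_2=0$.

\begin{defn}
The branch $x_1=x_2=0$ is \emph{special} at $p$ if $b_{12}(p)\ne0$ and the functions
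\[r_k=\frac{b_{2k}-b_{1k}}{b_{12}},\qquad 3\le k\le m,\]
all take values in $\Z_{\ge0}$ at $p$. We say that $(X,\Pi)$ \emph{satisfies} (G) if every irreducible component of $\sing(D)$ has, at some point, a branch that is not special.
\end{defn}

Let $\kappa_1,\dots,\kappa_m$ be the columns of $(b_{ij})_{i,j\le m}$, and let $e_1,\dots,e_m$ be the standard basis. The definition of 2-very general position in the erratum to \cite{R2} requires, besides 2-general position, that no nonzero rational vector lie in the $\OO_X$-span of two of the $\kappa_i$.

\begin{lem}\label{verygeneral}
If $(X,\Pi)$ is in 2-very general position, then it satisfies \textup{(G)}. The same holds if the requirement on the $\kappa_i$ is imposed only on their values at one point of each component of $\sing(D)$.
\end{lem}
\begin{proof}
Every component of $\sing(D)$ has a point with $m=2$. If the branch there is special, then $b_{12}$ is a unit and $e_1=\kappa_2/b_{12}$, which is excluded. For the second statement, a branch that is special at $p$ gives the excluded relation
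\[(\kappa_1-\kappa_2)/b_{12}=-e_1-e_2+\sum_{k\ge3}r_ke_k\quad\text{at }p.\qedhere\]
\end{proof}

\section{The variation of the Pfaffian}

\subsection{The local identity}
Let $\sigma$ be a holomorphic bivector on an adapted polydisc centred at $p$. Define its \emph{Pfaffian variation} $g$ by
\[n\,\Pi^{n-1}\wedge\sigma=g\nu.\]
If $\sigma=L_\xi\Pi$, then $g\nu=L_\xi(f\nu)$, so
\begin{equation}\label{cob}
g\equiv\xi(f)\bmod f.
\end{equation}

\begin{lem}\label{local}
Assume $[\Pi,\sigma]=0$.
\begin{enumerate}
\item[(a)] The bivector $\sigma$ is log if and only if $f$ divides $g$.
\item[(b)] If the branch $S=\{x_1=x_2=0\}$ is not special at $p$, then $g|_S=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma \ref{tangent} over $\C[\eps]/(\eps^2)$ to $P=\Pi+\eps\sigma$, for which $F=f+\eps g$. It gives $P^\sharp(dF)=F\cdot(Z+\eps Z')$ with $Z,Z'$ holomorphic. The constant term says that $Z=\Pi^\sharp(df/f)$. The coefficient of $\eps$ then reads
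\begin{equation}\label{key}
\Pi^\sharp\Bigl(dg-g\,\frac{df}{f}\Bigr)=fZ'-\sigma^\sharp(df).
\end{equation}

(a) If $\sigma$ is log, so is $\Pi^{n-1}\wedge\sigma$, and $f$ divides $g$. Conversely, if $g=fu$, the left side of \eqref{key} is $f\,\Pi^\sharp(du)$. Hence $\sigma$ is log by \eqref{log}.

(b) The left side of \eqref{key} is a log field $\sum c_iv_i$. The right side vanishes along $S$ as a section of $T_X$, because $f$ and $df$ do. Hence $c_i|_S=0$ for $i\ge3$. Comparing coefficients of $\eta_k$ in $dg-g\,df/f=\sum c_i\,\iota_{v_i}\Phi$, we get
\[x_k\partial_kg-g=c_1b_{1k}+c_2b_{2k}\quad\text{on }S,\qquad k\le m.\]
For $k=1,2$ this says that $g=c_2b_{12}=-c_1b_{12}$ on $S$.

Suppose $g|_S\ne0$. Then the constant $b_{12}|_S$ is nonzero, and eliminating $c_1,c_2$ gives
\begin{equation}\label{ode}
x_k\partial_kg=(1+r_k)\,g\quad\text{on }S,\qquad3\le k\le m.
\end{equation}
Let $\mu$ be the order of $g|_S$ along $x_k=0$. Dividing \eqref{ode} by $x_k^\mu$ and setting $x_k=0$ shows that $r_k=\mu-1$ on $S\cap\{x_k=0\}$, in particular at $p$. On that locus the log bivector $\Pi$ involves only $2n-3$ of the $\partial_i$, so $\Pi^{n-1}$ vanishes there and $\mu\ge1$. Thus $S$ is special at $p$.
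\end{proof}

\subsection{Comparison with log cocycles}
We call a cocycle \emph{log} if all the $\xi_{\alpha\beta}$ and $\sigma_\alpha$ are log.

\begin{prop}\label{compare}
If a log cocycle is the coboundary of $(\xi_\alpha)$, then the $\xi_\alpha$ are log. If \textup{(G)} holds, then every cocycle is cohomologous to a log cocycle.
\end{prop}
\begin{proof}
If $L_\xi\Pi$ is log, then $f$ divides $\xi(f)$ by \eqref{cob}, so $\xi$ is log. This proves the first statement.

Now take any cocycle, and let $g_\alpha$ be the Pfaffian variation of $\sigma_\alpha$. By \eqref{cob}, the local sections $n\Pi^{n-1}\wedge\sigma_\alpha$ of $-K_X$ agree on $\sing(D)$, so they define a section over that reduced analytic set. By (G) and Lemma \ref{local}(b), this section vanishes on a nonempty open subset of each irreducible component. Therefore it is zero.

So every monomial in the Taylor series of $g_\alpha$ omits at most one of $x_1,\dots,x_m$, and $g_\alpha$ lies in the ideal generated by $f$ and the $f/x_i=\partial_if$. In other words, $g_\alpha\equiv\xi_\alpha(f)\bmod f$ for some holomorphic field $\xi_\alpha$ on $V_\alpha$. After subtracting the coboundary of $(\xi_\alpha)$, each $g_\alpha$ is divisible by $f$. The $\sigma_\alpha$ are then log by Lemma \ref{local}(a). Since $L_{\xi_{\alpha\beta}}\Pi=\sigma_\alpha-\sigma_\beta$ is log, so is $\xi_{\alpha\beta}$.
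\end{proof}

\section{Deformations from closed forms}

Condition (G) is not used in this section.

\subsection{Admissible forms}
Let $\A^{p,q}$ be the sheaf of $C^\infty$ combinations of the forms $\eta_I\wedge d\bar x_J$ with $|I|=p$, $|J|=q$. The total algebra $\A^\bullet$ is stable under $d=\partial+\bar\partial$ and contains the ordinary $C^\infty$ forms. Wedging with $\Phi^n$ kills $\A^{p,q}$ for $p>0$ and is injective on $\A^{0,q}$.

A \emph{smooth log field} is a $C^\infty$ combination $\xi$ of the $v_i$. The operator $L_\xi=d\iota_\xi+\iota_\xi d$ is a derivation of $\A^\bullet$ commuting with $d$. A \emph{gauge transformation} is a product of automorphisms $\exp L_\xi$ of the differential algebra $\A^\bullet\otimes R$, where $\xi$ is a smooth log field with coefficients in $\m$. Gauge transformations lift from $\bar R$ to $R$, and they fix every multiple of $\eps$.

\begin{defn}
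A form $\Psi\in\Gamma(X,\A^2)\otimes R$ is \emph{admissible} if
\[\Psi\equiv\Phi\bmod\m,\qquad d\Psi=0,\qquad\Psi^{n+1}=0.\]
\end{defn}

\begin{lem}\label{admissible}
\textup{(a)} If $\Psi$ is admissible, there are gauge transformations $\gamma_\alpha$ over the $V_\alpha$ such that $\Phi_\alpha:=\gamma_\alpha\Psi$ is a holomorphic log form.

\textup{(b)} Every admissible form over $\bar R$ lifts to an admissible form over $R$.
\end{lem}
\begin{proof}
Statement (a) is trivial over $\C$, so by induction we may assume it over $\bar R$. Let $\Psi$ be a closed form over $R$ whose reduction to $\bar R$ is admissible. On $V_\alpha$ there is a gauge transformation $\gamma$ such that
\[\gamma\Psi=\Psi_0+\eps\delta,\qquad\Psi_0\in\A^{2,0}\otimes R,\quad\delta\in\A^{1,1}\oplus\A^{0,2}.\]
We have $\Psi_0^{n+1}=0$ by type, and $\gamma^{-1}$ fixes multiples of $\eps$. Therefore
\begin{equation}\label{error}
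\Psi^{n+1}=\eps\,(n+1)\,\Phi^n\wedge\delta^{0,2}.
\end{equation}

(a) If $\Psi$ is admissible, then $\delta^{0,2}=0$. The $(1,2)$-part of $d(\gamma\Psi)=0$ now gives $\bar\partial\delta=0$. By Dolbeault's lemma on the polydisc and the nondegeneracy of $\Phi$, we can write $\delta=\bar\partial\iota_\xi\Phi$ with $\xi$ a smooth log field. Then
\[(1-\eps L_\xi)\gamma\Psi=\Psi_0+\eps(\delta-d\iota_\xi\Phi)\]
is closed and of type $(2,0)$, hence holomorphic.

(b) Lift the given form to a closed form $\Psi$ by means of a $\C$-linear section of $R\to\bar R$. By \eqref{error}, the local forms $\delta^{0,2}$ patch to a $C^\infty$ $(0,2)$-form $\theta$ on $X$. Since $\Psi^{n+1}$ is closed, $\bar\partial\theta=0$. As $X$ is compact K\"ahler, $\theta=\theta_0+\bar\partial\lambda$ with $\theta_0$ harmonic, hence closed. The closed form $\omega=\theta_0+d\lambda$ has $(0,2)$-part $\theta$, so
\[(\Psi-\eps\omega)^{n+1}=\Psi^{n+1}-\eps\,(n+1)\,\Phi^n\wedge\theta=0.\]
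Thus $\Psi-\eps\omega$ is an admissible lift.
\end{proof}

\subsection{The associated deformation}\label{assoc}
For $\Psi$ admissible, set
\[\OO_\Psi=\{h\in C^\infty_X\otimes R:\ dh\wedge\Psi^n=0\},\qquad
\{h,h'\}\,\Psi^n=n\,dh'\wedge dh\wedge\Psi^{n-1}.\]
These formulas are compatible with gauge transformations. For the holomorphic form $\Phi_\alpha$, the first defines $\OO_{V_\alpha}\otimes R$, and the second has as its unique solution the Poisson bracket of $\Pi_\alpha=\Phi_\alpha^{-1}$. So by Lemma \ref{admissible}(a) they define a deformation $X_\Psi$ of $(X,\Pi)$, with data
\[\Pi_\alpha=\Phi_\alpha^{-1},\qquad\phi_{\alpha\beta}=\gamma_\alpha\gamma_\beta^{-1}.\]
The construction commutes with reduction to $\bar R$. Since $\Pi_\alpha$ is a nondegenerate log bivector, $\Pi_\alpha^n$ is a unit multiple of $f\nu$. Hence the degeneracy divisor of $X_\Psi$ is $(D\cap V_\alpha)\times\Spec R$ in each chart, and is a locally trivial deformation of $D$.

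\section{Main theorem}

\subsection{Statement and proof}
By Lemma \ref{verygeneral}, the following contains the corrected Theorem 8 of \cite{R2}.

\begin{thm}\label{main}
Let $(X,\Pi)$ be a compact K\"ahler log-symplectic manifold with degeneracy divisor $D$. Suppose that it satisfies \textup{(G)}, as it does when it is in 2-very general position. Then:
\begin{enumerate}
\item[(i)] the deformations of $(X,\Pi)$ are unobstructed;
\item[(ii)] the deformation space has tangent space $F^1H^2(X\setminus D,\C)$;
\item[(iii)] in every deformation of $(X,\Pi)$, the divisor $D$ deforms locally trivially.
\end{enumerate}
\end{thm}

\begin{proof}
For a log bivector $\sigma$, define the log 2-form $\tau$ by $(\Pi+\eps\sigma)^{-1}=\Phi+\eps\tau$. As matrices, $\tau=-\Phi\sigma\Phi$. Under this bijection the condition $[\Pi,\sigma]=0$ becomes $d\tau=0$, and $L_\xi\Pi$ corresponds to $L_\xi\Phi$. So log cocycles correspond to systems $(\xi_{\alpha\beta},\tau_\alpha)$ with
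\begin{equation}\label{forms}
d\tau_\alpha=0,\qquad\tau_\alpha-\tau_\beta=L_{\xi_{\alpha\beta}}\Phi=d\iota_{\xi_{\alpha\beta}}\Phi.
\end{equation}

We claim that \emph{every deformation $\tilde X$ over $R$ is isomorphic to $X_\Psi$ for some admissible $\Psi$.} This gives (i) by Lemma \ref{admissible}(b), and (iii) by \S\ref{assoc}.

The claim is trivial over $\C$. By induction on the length of $R$ and Lemma \ref{admissible}(b), there is an admissible $\Psi$ over $R$ such that $\tilde X$ and $X_\Psi$ are isomorphic over $\bar R$. So $\tilde X$ is obtained from $X_\Psi$ as in \eqref{modify}, and by Proposition \ref{compare} we may take the cocycle to be log. Using a partition of unity, write $\xi_{\alpha\beta}=\xi_\alpha-\xi_\beta$ with smooth log fields $\xi_\alpha$. By \eqref{forms}, the forms $\tau_\alpha-L_{\xi_\alpha}\Phi$ patch to a closed form $\omega$. Put
\[\Psi'=\Psi+\eps\omega,\qquad\gamma'_\alpha=(1+\eps L_{\xi_\alpha})\gamma_\alpha.\]
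Then
\[\gamma'_\alpha\Psi'=\Phi_\alpha+\eps\tau_\alpha=(\Pi_\alpha+\eps\sigma_\alpha)^{-1},\qquad
\gamma'_\alpha(\gamma'_\beta)^{-1}=(1+\eps L_{\xi_{\alpha\beta}})\gamma_\alpha\gamma_\beta^{-1}.\]
The first equation shows that $\Psi'$ is admissible. Together they show that $X_{\Psi'}$ has the data \eqref{modify}, which proves the claim.

It remains to prove (ii). By Proposition \ref{compare}, the tangent space is the space of log cocycles modulo coboundaries of log fields. By \eqref{forms}, the pairs $(\iota_{\xi_{\alpha\beta}}\Phi,\tau_\alpha)$ identify it with $\HH^2(\Omega_X^{\ge1}\llog)$, computed on the Stein cover $(V_\alpha)$. Now $\HH^k(\Omega^\bullet_X\llog)=H^k(U,\C)$, and $F^1H^k(U,\C)$ is by definition the image of $\HH^k(\Omega_X^{\ge1}\llog)$ \cite[\S\S3.1--3.2]{De}. In the exact sequence
\[H^1(U,\C)\to H^1(\OO_X)\to\HH^2(\Omega_X^{\ge1}\llog)\to H^2(U,\C)\to H^2(\OO_X)\]
the first map is onto, because $H^1(X,\C)\to H^1(\OO_X)$ is onto. Hence $\HH^2(\Omega_X^{\ge1}\llog)$ maps isomorphically to $F^1H^2(U,\C)$.
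\end{proof}

Since $h^{2,0}_X=\dim H^2(\OO_X)$, the last exact sequence also gives the following.

\begin{cor}\label{h20}
If moreover $h^{2,0}_X=0$, the tangent space is all of $H^2(X\setminus D,\C)$.
\end{cor}

\begin{rem}
Statement (iii) also holds for families over a germ of a complex space. Indeed, a deformation of an analytic germ is trivial as soon as it is trivial over every infinitesimal neighbourhood of the base point \cite{FK}.
\end{rem}

\subsection{Toric Poisson structures}
Let $X$ be a smooth projective toric variety of dimension $2n\ge4$, and let $\Pi$ be an invariant bivector that is nondegenerate on the open orbit. Then $\Pi$ is log-symplectic and $D$ is the toric boundary. Each component of $\sing(D)$ contains a fixed point, where $m=2n$ and the $b_{ij}$ are constant in toric coordinates. So (G) holds when $\Phi$ avoids countably many hyperplanes. We recover the toric application of \cite{R2}.

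\begin{cor}
If such a $\Pi$ satisfies \textup{(G)}, then every deformation of $(X,\Pi)$ is obtained by varying $\Pi$ among invariant bivectors on $X$. The deformation space is smooth of dimension $\binom{2n}{2}$.
\end{cor}
\begin{proof}
The bundle $T_X\mlog$ is trivialized by the invariant fields, and $H^i(\OO_X)=0$ for $i>0$. So every log cocycle is cohomologous to $(0,\sigma)$ with $\sigma$ invariant. The first statement follows by induction from \eqref{modify} and Proposition \ref{compare}. The second follows from Theorem \ref{main} and Corollary \ref{h20}, since $U=(\C^*)^{2n}$.
\end{proof}

\begin{example}\label{example}
The following structure on $\PP^4$ is due to Matviichuk, Pym and Schedler, and is recorded in the erratum to \cite{R2}. In affine coordinates $x_1,\dots,x_4$, take
\[(b_{12},b_{13},b_{14},b_{23},b_{24},b_{34})=(1,2,4,3,5,6).\]
It is in 2-general position, but the branch $x_1=x_2=0$ is special, with $r_3=r_4=1$. The global bivector $\sigma=x_3x_4\,\partial_1\wedge\partial_2$ satisfies $[\Pi,\sigma]=0$. Its Pfaffian variation is a nonzero multiple of $x_3^2x_4^2$, which does not vanish on that branch. So $\sigma$ is not cohomologous to a log cocycle, and (ii) and (iii) fail.

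Statement (i) fails too. As $\PP^4$ is rigid, extending the first-order deformation $\sigma+v_1\wedge v_3$ to second order would require a bivector $\rho$ with
\[[\Pi,\rho]=-[\sigma,v_1\wedge v_3]=\pm\,v_3\wedge\sigma\ne0.\]
We could take $\rho$ to have the same torus weight as $\sigma$. But the only holomorphic bivectors of that weight are the multiples of $\sigma$, and $[\Pi,\sigma]=0$. Thus 2-general position alone implies none of the three conclusions.
\end{example}

\end{document}
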